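\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\m}{\mathfrak m}
\newcommand{\Rees}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HF}{HF}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Primary ideals and limits of rational normal curves]{Graded rings associated with primary ideals and limits of rational normal curves}
\author{Claude}
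\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a regular local ring of dimension $2$ and let $I$ be an $\m$-primary ideal. If $I$ is integrally closed, then Zariski's theory \cite[Appendix 5]{ZS} and the work of Lipman and Teissier \cite{LT} and of Huneke and Sally \cite{HS} give a complete picture of the Rees algebra $\Rees(I)$ and of the associated graded ring $\gr_I(R)$. Both rings are Cohen-Macaulay, their equations have degree at most $2$, and the $h$-vector has at most two entries. None of this survives for an arbitrary ideal.

Conca, De Negri, Jayanthan and Rossi \cite{CDJR} examined the depth, the Hilbert function and the equations of these rings for contracted ideals, that is, for ideals whose number of generators $\mu(I)$ exceeds the order $o(I)$ by one. In the homogeneous case they reduced the first two questions to lex-segment ideals. Later Conca, De Negri and Rossi \cite{CDR} found that the fiber cone of a lex-segment ideal is defined by an initial ideal of the rational normal curve, and they used this to classify the Cohen-Macaulay cases. Two problems on the $h$-vector were posed in \cite[Section 3]{CDJR}: whether $h_1(I)\ge \binom{\mu(I)-1}{2}$ for every $\m$-primary ideal, and whether $h_2(I)\ge 0$ for every contracted ideal.

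For arbitrary ideals, what is known comes mainly from the Castelnuovo-Mumford regularity of $\gr_I(R)$. It bounds the degrees of the equations of $\Rees(I)$, the point where the Hilbert function becomes polynomial, and the point where the powers of $I$ become Ratliff-Rush closed. Following Srinivas and Trivedi \cite{ST}, the regularity has been bounded in terms of the multiplicity $e(I)$, see \cite{RTV,Li,RTT}. In dimension $2$ those bounds are quadratic in $e(I)$.

The aim of this paper is to show that the multiplicity is not needed, and to find the exact bound. Our main result says that if $R$ contains a field, then every $\m$-primary ideal of order $d$ satisfies
$$
\reg \gr_I(R)\le \max\left\{d-1,\binom{d-1}{2}\right\},
$$
and that in characteristic $0$ equality is attained for every $d$. The largest possible degree of an equation of $\Rees(I)$ is exactly one more. The right-hand side is smaller than $e(I)/2$, and the multiplicity is unbounded among the ideals of a given order. We also solve the two problems of \cite{CDJR}.

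Section 2 contains a qualitative statement valid in all dimensions and characteristics. In a Cohen-Macaulay local ring, the regularity of $\gr_I(R)$ is bounded in terms of the dimension and of the multiplicity of $I$ modulo any one non-zerodivisor (Theorem \ref{section}). Sections of codimension two do not suffice.

In Section 3 we attach to every $\m$-primary ideal of order $d$ in $k[[x,y]]$ a one-parameter degeneration of the rational normal curve of degree $d$. It determines the depth of $\gr_I(R)$ and, apart from the lowest degrees, the regularity and the equations (Theorem \ref{dictionary}). Conversely, every degeneration of this kind comes from a contracted ideal (Theorem \ref{converse}). This extends the correspondence of \cite{CDR} from lex-segment ideals to all ideals.

Section 4 is devoted to the main result (Theorems \ref{main} and \ref{sharp}). The extremal ideals come from lexicographic initial ideals. The idea of reading a generator of high degree from the nodes of a plane projection is due to Green \cite{G}, Conca and Sidman \cite{CS} and Ahn \cite{A}.

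Sections 5 and 6 deal with the Hilbert function. The first problem of \cite{CDJR} has a positive answer, which is the case $n=2$ of a sharp lower bound for $\lambda(R/I^n)$ (Theorem \ref{lower}). The second has a negative answer (Example \ref{negative}). We replace the conjecture by a complete list of the homogeneous linear inequalities satisfied by $h_2(I),h_3(I),\dots$ (Theorem \ref{cone}).

\section{Regularity and hyperplane sections}

Let $(R,\m)$ be a Noetherian local ring with residue field $k$, and let $I$ be an $\m$-primary ideal. We write
$$
\Rees(I)=\bigoplus_{n\ge0}I^n,\qquad \gr_I(R)=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad F(I)=\bigoplus_{n\ge0}I^n/\m I^n .
$$
Length is denoted by $\lambda$, and $o(I)$ is the largest $d$ with $I\subseteq\m^d$. The Hilbert function of $I$ is $\HF_I(n)=\lambda(I^n/I^{n+1})$. In dimension $2$ the $h$-vector is defined by $\sum_n \HF_I(n)z^n=\sum_i h_i(I)z^i/(1-z)^2$, that is,
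\begin{equation}\label{hvec}
\lambda(R/I^n)=\sum_{i<n}h_i(I)\binom{n+1-i}{2},\qquad e(I)=\sum_i h_i(I).
\end{equation}

Let $M$ be a finitely generated graded module over $S=R[T_0,\dots,T_m]$, and let $H_i(T;M)$ be its Koszul homology with respect to the variables. The regularity of $M$ is
$$
\reg M=\max\{n+i: H^i_{S_+}(M)_n\ne0\}=\max\{n-i: H_i(T;M)_n\ne 0\},
$$
see \cite{BCV} for the second equality. One has $\reg\Rees(I)=\reg\gr_I(R)$, and this number bounds the reduction number of $I$ with respect to any minimal reduction, see \cite{O,T}.

If $\Rees(I)=S/\mathcal J$ is the presentation given by a system of generators of $I$, then $H_1(T;\Rees(I))=\mathcal J/S_+\mathcal J$. The relation type $\rt(I)$ is the least $b\ge1$ such that $\mathcal J$ is generated in degrees at most $b$. Thus
\begin{equation}\label{rtreg}
\rt(I)\le \reg\gr_I(R)+1 .
\end{equation}

The usual way to lower the dimension is to divide by a superficial element of $I$. We divide instead by an element of degree $0$ in the Rees algebra.

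\begin{lemma}\label{modx}
Let $x\in\m$ be a non-zerodivisor and set $\Rees=\Rees(I)$. Then $\reg\gr_I(R)=\reg\Rees/x\Rees$. Moreover $H_1(T;\Rees)_n=0$ if and only if $H_1(T;\Rees/x\Rees)_n=0$.
\end{lemma}

\begin{proof}
Set $H_i=H_i(T;\Rees)$. There are exact sequences of graded modules
$$
0\to H_i/xH_i\to H_i(T;\Rees/x\Rees)\to (0:_{H_{i-1}}x)\to0 .
$$
They show that $\reg\Rees/x\Rees\le\reg\Rees$. The components of $H_i$ are finitely generated $R$-modules, so Nakayama's Lemma gives the opposite inequality. The last assertion follows in the same way, because $H_0=R$ has no $x$-torsion.
\end{proof}

We use two known results in the next proof. By \cite{Li}, in a Cohen-Macaulay local ring of positive dimension $\reg\gr_I(R)$ is bounded by a function of $\dim R$ and $e(I)$. By \cite{P}, if $U$ is a graded submodule of a finite graded free module $G$ over a polynomial ring over an infinite field, then the graded Betti numbers of $G/U$ are at most those of $G/L$, where $L$ is the lexicographic submodule with the Hilbert function of $U$. The latter Betti numbers do not depend on the field.

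\begin{theorem}\label{section}
For all integers $\delta\ge2$ and $e\ge1$ there is an integer $c(\delta,e)$ with the following property. Let $R$ be a Cohen-Macaulay local ring of dimension $\delta$, let $x\in \m$ be a non-zerodivisor, and let $I$ be an $\m$-primary ideal whose image in $R/(x)$ has multiplicity $e$. Then $\reg\gr_I(R)\le c(\delta,e)$.
\end{theorem}

\begin{proof}
We may assume that $k$ is infinite. Set $\bar R=R/(x)$ and $\bar I=I\bar R$. By \cite{Li} we have $\reg\Rees(\bar I)\le b$, with $b$ depending only on $\delta$ and $e$. Comparing $\bar I$ with a minimal reduction gives
$$
\mu(\bar I)\le e+\delta-1,\qquad \lambda(\bar R/\bar I^n)\le e\binom{n+\delta-2}{\delta-1}.
$$
The function $\lambda(\bar R/\bar I^n)$ is a polynomial of degree $\delta-1$ for $n>b$, so it is determined by its values for $n\le b+\delta$. Hence it belongs to a finite set depending only on $\delta$ and $e$.

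Consider the exact sequence
$$
0\to N\to \Rees(I)/x\Rees(I)\to\Rees(\bar I)\to0 .
$$
Here $N_n=(I^n\cap xR)/xI^n\simeq (I^n:x)/I^n$. The kernel and the cokernel of multiplication by $x$ on $R/I^n$ have the same length, so
$$
\lambda(N_n)=\lambda(\bar R/\bar I^n).
$$
In particular $\mu(I)\le\lambda(N_1)+\mu(\bar I)\le 2e+\delta-1$. Present both algebras as quotients of $\bar R[T]$, with $\mu(I)$ variables. The defining ideal of $\Rees(\bar I)$ is generated in degrees at most $b+1$, and it maps onto $N$. So $N$ is generated in degrees at most $b+1$, and it is annihilated by a power of $\m$.

The graded $k[T]$-module $N'=\bigoplus_i\m^iN/\m^{i+1}N$ has the Hilbert function of $N$, is generated in degrees between $0$ and $b+1$, and satisfies $\reg N\le\reg N'$. Therefore $N'=G/U$, with finitely many possibilities for the number of variables, for the free module $G$, and for the Hilbert function of $U$. By \cite{P}, $\reg N'$ is bounded in terms of $\delta$ and $e$. Lemma \ref{modx} now gives $\reg\gr_I(R)\le\max\{\reg N',b\}$.
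\end{proof}

\begin{remark}
For a general $x\in\m$, the number $e$ is the mixed multiplicity of $\delta-1$ copies of $I$ and one copy of $\m$. If $R$ is regular of dimension $2$, it is $o(I)$.

One cannot divide by two elements. The ideal $(x_1,\dots,x_{\delta-2},y^a,y^{a-1}z,z^a)$ of $k[[x_1,\dots,x_{\delta-2},y,z]]$ becomes the maximal ideal modulo $(y,z)$, but its fiber cone is a hypersurface of degree $a$.
\end{remark}

\section{Primary ideals and rational normal curves}

In this section $R=k[[x,y]]$, with $k$ an infinite field. We set $V=k[[x]]$ and denote by $K$ its field of fractions. The polynomials of degree at most $d$ in $z$ with coefficients in $K$ form the space $K[z]_{\le d}$, and we put $E_d=V[y]_{\le d}\subset R$.

\begin{definition}
A \emph{lattice of degree $d\geq 1$} is a finitely generated $V$-submodule $W\subset K[z]_{\le d}$ of rank $d+1$. Let $W^n$ be the $V$-module generated by the products of $n$ elements of $W$, with $W^0=V$. We set
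$$
\A(W)=\bigoplus_{n\ge0}W^n,\qquad A(W)=\A(W)/x\A(W).
$$
\end{definition}

The algebra $\A(W)$ is flat over $V$, and $\A(W)\otimes_VK$ is the coordinate ring of the rational normal curve of degree $d$ over $K$. So $A(W)$ is a flat limit of such rings. It is a standard graded $k$-algebra with
$$
\dim_k A(W)_n=nd+1\qquad\text{for all } n\ge0 .
$$

Recall that a monic polynomial $f\in V[y]$ of degree $d$ is distinguished if $f\equiv y^d$ modulo $x$. In this case $R=E_{d-1}\oplus fR$ by Weierstrass division.

\begin{lemma}\label{split}
Let $W\subseteq E_d$ be a lattice of degree $d$ in the variable $y$, and set $W'=W\cap E_{d-1}$. Assume that $W$ contains a distinguished polynomial $f$ of degree $d$ and that $yW'\subseteq W$. Then the ideal $I=WR$ satisfies
$$
I^n=W^n\oplus yf^nR,\qquad R/I^n\simeq E_{nd}/W^n
$$
as $V$-modules, for every $n\ge0$.
\end{lemma}

\begin{proof}
Division by $yf^n$ gives $R=E_{nd}\oplus yf^nR$, so it is enough to prove that $I^n=W^n+yf^nR$. We may assume $n\ge1$. Since $W=Vf\oplus W'$, we have $W^n=Vf^n+W'W^{n-1}$, and hence $yW^n\subseteq W^n+Vyf^n$. Thus $W^n+yf^nR$ is a $V[y]$-module. As $R=V[y]+yf^nR$, it is an ideal. It lies in $I^n$ and contains a system of generators of $I^n$.
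\end{proof}

Now let $I$ be any $\m$-primary ideal, of order $d$. After a linear change of coordinates we have $I+(x)=(x,y^d)$. By Weierstrass preparation $I$ contains a distinguished polynomial $f$ of degree $d$. We call
$$
W=I\cap E_d
$$
the \emph{lattice of $I$} in these coordinates. It has rank $d+1$ because $I$ contains a power of $x$. It satisfies the hypotheses of Lemma \ref{split}, and division by $f$ shows that $I=WR$. Moreover $W'\subseteq xR$, because $I+(x)=(x,y^d)$.

Choose a $V$-basis $w_0=f,w_1,\dots,w_d$ of $W$ with $w_1,\dots,w_d\in W'$. Sending $T_i$ to $w_i$ gives presentations
$$
\Rees(I)=R[T]/\mathcal J,\qquad \A(W)=V[T]/\mathcal P,\qquad A(W)=k[T]/\mathfrak a ,
$$
where $\mathfrak a$ is the image of $\mathcal P$. We denote by $\widetilde{I^n}=\bigcup_j(I^{n+j}:I^j)$ the Ratliff-Rush closure of $I^n$.

\begin{theorem}\label{dictionary}
Let $W$ be the lattice of an $\m$-primary ideal $I$ of order $d$, and set $A=A(W)$. Then:
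\begin{itemize}
\item[(1)] $\lambda(R/I^n)=\lambda(E_{nd}/W^n)$ for every $n$.
\item[(2)] $\max\{\reg\gr_I(R),1\}=\max\{\reg A,1\}$.
\item[(3)] The ideal $\mathcal J$ is generated by its linear forms and by $\mathcal P$. For $n\ge3$, it has a minimal generator of degree $n$ if and only if $\mathfrak a$ has one.
\item[(4)] $\widetilde{I^n}=I^n$ if and only if $H^0_{A_+}(A)_n=0$.
\item[(5)] $\depth\gr_I(R)=\depth A$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (1) is contained in Lemma \ref{split}. Write $\Rees=\Rees(I)$. Setting $x=0$ maps $I^n$ onto $y^{nd}k[[y]]$ and $W^n$ onto $ky^{nd}$. Hence the decomposition of Lemma \ref{split} gives an exact sequence of graded $k[T]$-modules
\begin{equation}\label{AQ}
0\to A\to\Rees/x\Rees\to Q\to0,\qquad Q_n=y^{nd}k[[y]]/ky^{nd}.
\end{equation}
The variable $T_0$ maps $Q_n$ bijectively onto $Q_{n+1}$ for $n\ge0$. The other variables annihilate $Q$, since $W'\subseteq xR$. So $Q$ is a direct sum of copies of $k[T]/(T_1,\dots,T_d)$, and $H_i(T;Q)_n=0$ for $n\ne i$. It follows that
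$$
H_i(T;A)_n\simeq H_i(T;\Rees/x\Rees)_n\qquad\text{for } n\ge i+2 .
$$
Together with Lemma \ref{modx}, this proves (2) and the second assertion of (3).

Let $\mathcal L$ be the ideal generated by the linear forms of $\mathcal J$. The equality $I=W+yfR$ means that $R[T]_1=V[T]_1+yRT_0+\mathcal L_1$. Multiplying by the variables and using induction, we get
$$
R[T]_n=V[T]_n+yRT_0^n+\mathcal L_n .
$$
Suppose that $G+yrT_0^n\in\mathcal J$, with $G\in V[T]_n$ and $r\in R$. Then $G(w)+yrf^n=0$, so $r=0$ and $G\in\mathcal P$ by Lemma \ref{split}. This completes the proof of (3).

Since $T_0$ is injective on $Q$, the sequence (\ref{AQ}) gives $H^0_{A_+}(A)=H^0_{\Rees_+}(\Rees/x\Rees)$. An element of degree $n$ of the latter module is represented by some $u\in I^n$ with $uI^j\subseteq xI^{n+j}$ for some $j$. The prime ideal $(x)$ does not contain $I$, so $u=xv$ with $v\in\widetilde{I^n}$. Conversely, every $v\in \widetilde{I^n}$ with $xv\in I^n$ gives such an element. Hence
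$$
H^0_{A_+}(A)_n\simeq(0:_{\widetilde{I^n}/I^n}x).
$$
As $\widetilde{I^n}/I^n$ has finite length, (4) follows.

The ring $\gr_I(R)$ has positive depth if and only if $\widetilde{I^n}=I^n$ for all $n$, see \cite{HLS}. By (4), this happens if and only if $\depth A>0$. Next, $\gr_I(R)$ is Cohen-Macaulay if and only if $I^2=JI$ for a minimal reduction $J$, see \cite{HM}. So it is Cohen-Macaulay if and only if its regularity is at most $1$.

The same criterion holds for $A$. Indeed, let $s,t\in A_1$ be a system of parameters. If $A$ is Cohen-Macaulay, then $A/(s,t)$ has Hilbert function $1,d-1$, so $\reg A\le1$. If $\reg A\le1$, then $A$ is generated by $d$ elements over $k[s,t]$ and has rank $d$, so it is free. Now (5) follows from (2).
\end{proof}

Every lattice occurs in this way, and one can even ask for a contracted ideal.

\begin{theorem}\label{converse}
Let $W$ be a lattice of degree $d$. There is a contracted ideal $I\subset R$ of order $d$ whose lattice $W^\sharp$ satisfies $\A(W^\sharp)\simeq\A(W)$. Moreover $F(I)\simeq A(W)$.
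\end{theorem}

\begin{proof}
Multiplying $W$ by a power of $x$ does not change $\A(W)$. So we may assume that $W\subseteq V[z]_{\le d}$ and $W\not\subseteq xV[z]$. Nor does $\A(W)$ change under the action of $\mathrm{GL}_2(k)$ on $K[z]_{\le d}$, viewed as a space of binary forms. Since $k$ is infinite, we may assume that $W$ contains a monic polynomial $w$ of degree $d$.

Choose $c\ge1$ with $x^{c-1}V[z]_{\le d}\subseteq W$, substitute $z=y/x^c$, and set $W^\sharp=x^{cd}W$. Then
$$
W^\sharp\subseteq\sum_{j=0}^dVx^{c(d-j)}y^j\subseteq\m^d ,
$$
and $f=x^{cd}w$ is distinguished. If $v\in W$ has degree less than $d$, then $yv=x^czv\in xW$. Thus $y(W^\sharp)'\subseteq xW^\sharp$, and Lemma \ref{split} applies. The ideal $I=W^\sharp R$ is therefore $\m$-primary of order $d$, with $I+(x)=(x,y^d)$ and with lattice $W^\sharp$.

The inclusion $y(W^\sharp)'\subseteq xW^\sharp$ also gives $\m I^n=x(W^\sharp)^n\oplus yf^nR$. Hence $F(I)\simeq A(W^\sharp)$. In particular $\mu(I)=d+1$, so $I$ is contracted.
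\end{proof}

\begin{corollary}\label{initial}
Let $f_0,\dots,f_d$ be any basis of $k[z]_{\le d}$. Let $P\subset k[T_0,\dots,T_d]$ be the ideal generated by the forms $G$ with $G(f_0,\dots,f_d)=0$. For every term order there is a contracted ideal of order $d$ whose lattice $W$ satisfies $A(W)\simeq k[T]/\ini(P)$.
\end{corollary}

\begin{proof}
Choose non-negative integer weights $\omega_j$ such that $\ini(P)$ is the ideal of the forms of largest $\omega$-weight of the elements of $P$, see \cite[Chapter 1]{St}. Put $W=\bigoplus_jVx^{\omega_j}f_j$. If $\sum c_\alpha T^\alpha\in P$ is a form whose terms have largest weight $m$, then $\sum c_\alpha x^{m-\omega\cdot\alpha}T^\alpha$ is an equation of $\A(W)$. So the defining ideal of $A(W)$ contains $\ini(P)$. The two ideals have the same Hilbert function, hence they are equal. Now apply Theorem \ref{converse}.
\end{proof}

\begin{remark}
For the monomial basis, Corollary \ref{initial} and Theorem \ref{dictionary}(5) correspond to the results of \cite[Section 3]{CDR} on lex-segment ideals. The equality $\depth\gr_I(R)=\depth F(I)$ for all contracted ideals was proved by D'Cruz \cite{D}. For ideals that are not contracted, $F(I)$ is a proper quotient of $A(W)$. The use of ideals on the product of a curve and a line to encode degenerations of the curve goes back to Mumford \cite{M}.
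\end{remark}

\section{Equations of Rees algebras}

Throughout this section we set
$$
\beta(d)=\max\left\{d-1,\binom{d-1}{2}\right\}.
$$
We first bound the regularity of $A(W)$. Besides the Hilbert function, we need one property that $A(W)$ inherits from the family. The argument is in the spirit of Vasconcelos' bounds for reduction numbers \cite{Vas}.

\begin{lemma}\label{monic}
Let $W$ be a lattice of degree $d$, and let $s,t$ be linear forms which form a system of parameters of $A=A(W)$. Then $v^d\in(s,t)A$ for every $v\in A_1$.
\end{lemma}

\begin{proof}
Lift $s,t,v$ to elements $\sigma,\tau,w$ of $W$. By Nakayama's Lemma, the domain $\A=\A(W)$ is finite over its graded subring $\mathcal B=V[\sigma,\tau]$. Since $\A_n$ has rank $nd+1$ over $V$, the ring $\mathcal B$ is a polynomial ring in two variables over $V$, and $\A$ has rank $d$ over $\mathcal B$. As $\mathcal B$ is normal, $w$ satisfies a monic equation of degree $d$ over $\mathcal B$. The homogeneous component of degree $d$ of this equation shows that $w^d\in(\sigma,\tau)\A$.
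\end{proof}

\begin{proposition}\label{regA}
If $W$ is a lattice of degree $d\ge2$, then $\reg A(W)\le\beta(d)$.
\end{proposition}

\begin{proof}
Write $A(W)=S/\mathfrak a$ with $S=k[v_1,\dots,v_{d-1},s,t]$, where $s,t$ are parameters of $A(W)$. Let $\mathfrak a'$ be the initial ideal of $\mathfrak a$ for the reverse lexicographic order in which $s,t$ are the last two variables. Then $S/\mathfrak a'$ has Hilbert function $nd+1$, and $\reg S/\mathfrak a\le\reg S/\mathfrak a'$. By Lemma \ref{monic}, $v_i^d\in\mathfrak a'$ for every $i$.

Let $\U$ be the finite set of monomials in $v_1,\dots,v_{d-1}$ which are not in $\mathfrak a'$. Put $B=k[s,t]$ and $\mathfrak b_u=\{p\in B: up\in\mathfrak a'\}$ for $u\in\U$. Then
$$
S/\mathfrak a'\simeq\bigoplus_{u\in\U}(B/\mathfrak b_u)(-\deg u)
$$
as $B$-modules, and the regularity may be computed over $B$. If $u'$ divides $u$, then $\mathfrak b_{u'}\subseteq\mathfrak b_u$.

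Let $\F=\{u\in\U:\mathfrak b_u=0\}$. This set is closed under taking divisors. For $u\in\U\setminus\F$, let $p_u$ be the greatest common divisor of $\mathfrak b_u$ and set $c_u=\deg p_u$. The module $(p_u)/\mathfrak b_u$ has finite length. Computing the Hilbert polynomial, we obtain the identity
\begin{equation}\label{HP}
nd+1=\sum_{u\in\F}(n+1-\deg u)+\sum_{u\in\U\setminus\F}c_u .
\end{equation}
So $\F$ has $d$ elements, all of degree at most $d-1$, and
$$
g:=\sum_{u\in\U\setminus\F}c_u=\sum_{u\in\F}\deg u-(d-1).
$$

\medskip
\noindent{\sc Claim.} If $u\in\U\setminus\F$ and $c_u\ge1$, then $\deg u+c_u-1\le\binom{d-1}{2}$.
\medskip

Let $u'$ be a divisor of $u$ of least degree outside $\F$. A saturated chain of divisors from $u'$ to $u$ consists of $\deg u-\deg u'+1$ elements $u''$ of $\U\setminus\F$, each with $c_{u''}\ge c_u$. Hence
$$
g\ge(\deg u-\deg u'+1)c_u\ge\deg u-\deg u'+c_u .
$$
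It is therefore enough to prove that $g+\deg u'-1\le\binom{d-1}{2}$.

\smallskip
\noindent{\it Case I: $\F$ contains at least two variables.} The degrees of the elements of $\F$, in increasing order, are at most $0,1,1,2,\dots,d-2$. Thus $g\le\binom{d-1}{2}-(d-2)$. Every proper divisor of $u'$ lies in $\F$, so $\deg u'\le d-1$. The inequality follows.

\smallskip
\noindent{\it Case II: $\F=\{1,v,\dots,v^{d-1}\}$ for a variable $v$.} Then $g=\binom{d-1}{2}$. Since $v^d\in\mathfrak a'$, the monomial $u$ is not a power of $v$. So it is divisible by a variable outside $\F$, and $\deg u'=1$. This proves the Claim.

\medskip
Now let $n\ge\beta(d)$. For $u\in\F$ we have $\dim_k B_{n-\deg u}=n+1-\deg u$. For $u\in\U\setminus\F$ we have $\dim_k(B/(p_u))_{n-\deg u}=c_u$; this is clear if $c_u=0$, and otherwise it follows from the Claim. By (\ref{HP}), these contributions already add up to $nd+1=\dim_k(S/\mathfrak a')_n$. Therefore each module $((p_u)/\mathfrak b_u)(-\deg u)$ vanishes in all degrees $n\ge\beta(d)$.

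So $S/\mathfrak a'$ has a finite filtration by graded $B$-modules whose factors are of three kinds: modules of finite length that vanish in degrees at least $\beta(d)$, free modules $B(-\deg u)$ with $\deg u\le d-1$, and modules $(B/(p_u))(-\deg u)$ with $c_u\ge1$. The last ones have regularity $\deg u+c_u-1$. All the factors have regularity at most $\beta(d)$, and the proof is complete.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $(R,\m)$ be a regular local ring of dimension $2$ containing a field, and let $I$ be an $\m$-primary ideal of order $d$. Then
$$
\reg\gr_I(R)=\reg\Rees(I)\le\beta(d).
$$
\end{theorem}

\begin{proof}
Replacing $R$ by the completion of $R[X]_{\m R[X]}$ changes neither the order nor the regularity. By Cohen's structure theorem we may then assume that $R=k[[x,y]]$ with $k$ infinite. If $d=1$, then $I$ is a complete intersection and the regularity is $0$. If $d\ge2$, apply Theorem \ref{dictionary}(2) and Proposition \ref{regA}.
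\end{proof}

\begin{corollary}\label{consequences}
Under the assumptions of Theorem \ref{main}:
\begin{itemize}
\item[(1)] The equations of $\Rees(I)$ are generated in degrees at most $\beta(d)+1$.
\item[(2)] $\HF_I(n)$ agrees with its Hilbert polynomial for $n>\beta(d)$.
\item[(3)] $\widetilde{I^n}=I^n$ for $n\ge\beta(d)$.
\item[(4)] If $d\le2$, then $\gr_I(R)$ is Cohen-Macaulay. If $d=3$, then $\depth\gr_I(R)>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from the bound on the regularity. For the rest we may assume that $R=k[[x,y]]$ with $k$ infinite, and that $d\ge2$. Let $A=A(W)$, where $W$ is the lattice of $I$.

For $n\ge0$ the Hilbert function of $A$ equals its Hilbert polynomial, so $\sum_i(-1)^i\dim_kH^i_{A_+}(A)_n=0$. For $n\ge\beta(d)$ the terms with $i\ge1$ vanish by Proposition \ref{regA}. Hence $H^0_{A_+}(A)_n=0$, and (3) follows from Theorem \ref{dictionary}(4).

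If $d=2$, then $\reg\gr_I(R)\le1$, so $\gr_I(R)$ is Cohen-Macaulay. If $d=3$, then $H^0_{A_+}(A)$ is concentrated in degree $1$. If it were non-zero, the algebra $A/H^0_{A_+}(A)$ would be generated by three linear forms and would have dimension $7$ in degree $2$, which is impossible. We conclude by Theorem \ref{dictionary}(5).
\end{proof}

The bound cannot be improved for any order.

\begin{theorem}\label{sharp}
Let $k$ be a field of characteristic $0$ and let $d\ge1$. There is a contracted ideal $I\subset R=k[[x,y]]$ of order $d$ with
$$
\reg\gr_I(R)=\beta(d),\qquad\rt(I)=\beta(d)+1 .
$$
\end{theorem}

\begin{proof}
For $d\le2$ take $I=\m^d$. Let $d\ge3$ and set $g=\binom{d-1}{2}$. Consider the map
$$
\nu:\mathbb C\to\mathbb C^2,\qquad \nu(z)=(z^d,(z-1)^d).
$$
A fiber of $\nu$ lies on a circle with center $0$ and on a circle with center $1$, so it has at most two points. Let $\zeta\ne\eta$ be $d$-th roots of unity different from $1$, and put
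$$
p=\frac{1-\eta}{\zeta-\eta},\qquad p'=\zeta p .
$$
Then $p\ne0,1$, $p'\ne p$ and $p'-1=\eta(p-1)$. So $\{p,p'\}$ is a fiber of $\nu$. The ordered pair $(p,p')$ determines $(\zeta,\eta)$, and there are $2g$ choices of $(\zeta,\eta)$. We thus obtain at least $g$ distinct fibers $\{p_i,p_i'\}$ with two points.

Choose a non-zero rational number $\gamma$ such that $z^d+\gamma(z-1)^d$ takes $g$ distinct values on $g$ of these fibers. The polynomials
$$
f_0=1,\qquad f_1=z^d+\gamma(z-1)^d,\qquad f_2=z^d,\qquad f_3=z
$$
are linearly independent. Complete them to a basis $f_0,\dots,f_d$ of $\mathbb Q[z]_{\le d}$. Let $P$ be as in Corollary \ref{initial}, and use the lexicographic order with $T_d>\dots>T_0$. The monomials in $\ini(P)$ do not depend on the field of characteristic $0$, so we may determine them over $\mathbb C$.

No non-trivial automorphism $z\mapsto\zeta z$ of $\mathbb C(z)$ over $\mathbb C(z^d)$ fixes $(z-1)^d$. Hence $\mathbb C(f_1,f_2)=\mathbb C(z)$. So $f_0,f_1,f_2$, which have no base point as binary forms of degree $d$, parametrize a plane curve of degree $d$. By elimination, $\ini(P)$ has a minimal generator of degree $d$, and it contains no monomial in $T_0,T_1$ alone.

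We also have $\mathbb C(z)=\mathbb C(f_1)[f_2]$. Thus $P$ contains a form
\begin{equation}\label{node}
T_3H(T_0,T_1)-G(T_0,T_1,T_2)\qquad\text{with } H\ne0 ,
\end{equation}
whose initial monomial has the shape $T_3T_1^aT_0^b$. It follows that $\ini(P)$ has a minimal generator of this shape. Conversely, every form of $P$ with such an initial monomial looks like (\ref{node}). Evaluate it at $p_i$ and at $p_i'$, and subtract. Since $f_0,f_1,f_2$ agree at the two points, we get
$$
(p_i-p_i')\,H(1,f_1(p_i))=0 .
$$
So $H(1,T_1)$ has $g$ distinct roots, and $a+b\ge g$. Hence $\ini(P)$ has a minimal generator of degree at least $g+1$.

We have found a minimal generator of $\ini(P)$ of degree at least $\max\{d,g+1\}=\beta(d)+1\ge3$. By Corollary \ref{initial} and Theorem \ref{dictionary}(3), there is a contracted ideal $I$ of order $d$ with $\rt(I)\ge\beta(d)+1$. Both equalities now follow from (\ref{rtreg}) and Theorem \ref{main}.
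\end{proof}

\begin{remark}
In mixed characteristic Theorem \ref{section} still bounds the regularity in terms of the order, but our proof does not give the value $\beta(d)$.
\end{remark}

\section{Hilbert function and number of generators}

In \cite[Section 3]{CDJR} the inequality $h_1(I)\ge\binom{\mu(I)-1}{2}$ was proved for monomial ideals and for homogeneous contracted ideals, and was predicted in general. We prove a bound for all the powers, by deforming $I$ to an ideal which has a power of the maximal ideal as one of its components.

\begin{theorem}\label{lower}
Let $I$ be an $\m$-primary ideal of a regular local ring $(R,\m)$ of dimension $2$. Then for every $n\ge1$
$$
\lambda(R/I^n)\ge\binom{n+1}{2}\lambda(R/I)+\binom n2\binom{\mu(I)-1}{2}.
$$
In particular $h_1(I)\ge\binom{\mu(I)-1}{2}$.
\end{theorem}

\begin{proof}
We use induction on $\lambda(R/I)$, for all regular local rings of dimension $2$ at once. Put $m=\mu(I)-1$ and $\m=(x,y)$. By the Hilbert-Burch theorem, $I$ is generated by the maximal minors of an $m\times(m+1)$ matrix $\varphi$ with entries in $\m$. Let $\psi$ be the matrix of the same size with $\psi_{ii}=x$, $\psi_{i,i+1}=y$ and zeros elsewhere. Its maximal minors generate $\m^m$.

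Let $S=R[t]_{(\m,t)}$, and let $\mathcal I\subset S$ be the ideal of maximal minors of $\varphi+t\psi$. Since $S/(\mathcal I,t)=R/I$, the ideal $\mathcal I$ has height $2$. So $S/\mathcal I$ is Cohen-Macaulay of dimension $1$, with parameter $t$. For a minimal prime $\mathfrak p$ of $\mathcal I$, set $e_{\mathfrak p}=\lambda(S/(\mathfrak p,t))$. The associativity formula for the multiplicity of $t$ gives
\begin{equation}\label{assoc}
\lambda(R/I^n)=\lambda(S/(\mathcal I^n,t))\ge\sum_{\mathfrak p}e_{\mathfrak p}\,\lambda(S_{\mathfrak p}/\mathcal I^nS_{\mathfrak p}),
\end{equation}
with equality for $n=1$.

One of these primes is $\mathfrak q=\m S$, and $e_{\mathfrak q}=1$. We claim that $\mathcal IS_{\mathfrak q}=\mathfrak q^mS_{\mathfrak q}$. The $m+1$ maximal minors lie in $\mathfrak q^m$. Their coordinates in the monomial basis of $(\m^m/\m^{m+1})\otimes_k k(t)$ form a square matrix over $k[t]$, with entries of degree at most $m$. The coefficient of $t^m$ is the corresponding matrix for $\psi$, which is invertible. So the determinant is non-zero, and the claim follows from Nakayama's Lemma.

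For $\mathfrak p\ne\mathfrak q$, the ring $S_{\mathfrak p}$ is regular of dimension $2$, and $\lambda(S_{\mathfrak p}/\mathcal IS_{\mathfrak p})<\lambda(R/I)$ by the case $n=1$ of (\ref{assoc}). By induction,
$$
\lambda(S_{\mathfrak p}/\mathcal I^nS_{\mathfrak p})\ge\binom{n+1}{2}\lambda(S_{\mathfrak p}/\mathcal IS_{\mathfrak p}).
$$
Substituting in (\ref{assoc}), we get
\begin{align*}
\lambda(R/I^n)&\ge\binom{nm+1}{2}+\binom{n+1}{2}\left(\lambda(R/I)-\binom{m+1}{2}\right)\\
&=\binom{n+1}{2}\lambda(R/I)+\binom n2\binom m2 .
\end{align*}
The last assertion is the case $n=2$, since $h_1(I)=\lambda(R/I^2)-3\lambda(R/I)$.
\end{proof}

\begin{remark}
By \cite[Section 3]{CDJR}, a homogeneous contracted ideal of order $m$ with square-free characteristic form has $h$-vector $(\lambda(R/I),\binom m2)$. So for these ideals equality holds for every $n$. The examples $\m^{m-1}(x,y^b)$, with $b\ge1$, show that the bound is attained for every possible pair of values of $\mu(I)$ and $\lambda(R/I)$. The case $n=2$ is also related to the kernel of $\operatorname{Sym}^2(I)\to I^2$, studied in \cite{SV}.
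\end{remark}

\section{The $h$-vectors of lex-segment ideals}

For $j\ge2$ and an $\m$-primary ideal $I$ in a regular local ring of dimension $2$, set
\begin{equation}\label{Nj}
\begin{aligned}
N_j(I)&=\sum_{i\ge2}\binom{\min\{i,j\}}{2}h_i(I)\\
&=\binom j2e(I)-(j-1)\lambda(R/I^j)+j\lambda(R/I^{j-1}).
\end{aligned}
\end{equation}
The second expression follows from (\ref{hvec}) by comparing the coefficients of each $h_i(I)$.

\begin{proposition}\label{ineq}
One has $N_j(I)\ge0$ for every $j\ge2$.
\end{proposition}

\begin{proof}
We may assume that the residue field is infinite. Let $J$ be a minimal reduction of $I$. The ideal $J^{j-1}$ has a $(j-1)\times j$ Hilbert-Burch matrix with entries in $J$. This matrix induces a map
$$
(R/I^{j-1})^j\to(R/I^j)^{j-1}
$$
whose cokernel is a quotient of $\Ext^2_R(R/J^{j-1},R)$. By duality, that module has length $\lambda(R/J^{j-1})=\binom j2e(I)$. Comparing lengths gives the result.
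\end{proof}

For $j=2$ this is the inequality $e(I)\ge h_0(I)+h_1(I)$ of Valla \cite{V}. For large $j$ it is Narita's theorem \cite{N} on the second Hilbert coefficient. We are going to see that there are no other linear constraints, even for lex-segment ideals.

From now on $R=k[x,y]$, with $k$ any field. A sequence $0=a_0<a_1<\dots<a_D$ defines the lex-segment ideal $(x^{D-i}y^{a_i}:0\le i\le D)$, which is contracted and has colength $\sum a_i$. The sequence of a product $LL'$ has $i$-th term $\min_{j+l=i}\{a_j+a'_l\}$, see \cite[Section 2]{CDJR}.

Let $X\subseteq\{0,\dots,D\}$ be a set containing $0$ and $D$, and let $\kappa\ge2$ be an integer. We denote by $L(X,\kappa)$ the lex-segment ideal with
$$
a_i=\kappa i\quad\text{if } i\in X,\qquad a_i=\kappa i+1\quad\text{if } i\notin X .
$$
We write $nX$ for the set of sums of $n$ elements of $X$.

\begin{lemma}\label{sumset}
\begin{itemize}
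\item[(1)] For $L=L(X,\kappa)$ one has
$$
\lambda(R/L^n)=\kappa\binom{nD+1}{2}+nD+1-|nX| .
$$
Hence $N_j(L)=(j-1)|jX|-j|(j-1)X|+1$. If $s\ge 2$ and $|nX|$ is a linear function of $n$ for $n\ge s-1$, then $h_i(L)=0$ for $i>s$.
\item[(2)] Let $L_r=L(X_r,2r)$ for $r=1,\dots,m$. Then $L_1\cdots L_m$ is a lex-segment ideal, and $h_i(L_1\cdots L_m)=\sum_rh_i(L_r)$ for $i\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Every integer between $0$ and $nD$ is a sum of $n$ elements of $\{0,\dots,D\}$, at most one of which differs from $0$ and $D$. The rule for products therefore gives $L^n=L(nX,\kappa)$, and the formula for the colength follows. It shows that $e(L)=\kappa D^2$, and then (\ref{Nj}) gives $N_j(L)$. For the last assertion, note that for $i\ge2$ the number $h_i(L)$ is the third difference of $\lambda(R/L^n)$ at $n=i-2,\dots,i+1$.

(2) The consecutive differences of the sequence of $L_r^n$ lie between $2r-1$ and $2r+1$. So the differences for $L_1^n\cdots L_m^n$ are obtained by concatenating those of the factors. Hence the product is a lex-segment ideal and, with $D_r=\max X_r$,
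$$
\lambda(R/L_1^n\cdots L_m^n)=\sum_r\lambda(R/L_r^n)+n^2\sum_{r<l}2rD_rD_l .
$$
The last term affects only $h_0$ and $h_1$.
\end{proof}

\begin{example}\label{negative}
For $X=\{0,1,4,13\}$ one has $|2X|=10$ and $|3X|=20$. The ideal $L=L(X,2)$ has sequence
$$
(0,2,5,7,8,11,13,15,17,19,21,23,25,26).
$$
The colengths of $L$, $L^2$ and $L^3$ are $192$, $719$ and $1580$. Thus
$$
h_2(L)=1580-3\cdot719+3\cdot192=-1 ,
$$
and the conjecture of \cite[Section 3]{CDJR} on the sign of $h_2$ is false.
\end{example}

\begin{theorem}\label{cone}
Let $s\ge2$. The closed convex cone generated by the vectors $(h_2(I),\dots,h_s(I))$, where $I$ ranges over the $\m$-primary ideals with $h_i(I)=0$ for $i>s$, is defined by the inequalities
$$
\sum_{i=2}^s\binom{\min\{i,j\}}{2}h_i\ge0,\qquad j=2,\dots,s .
$$
Moreover, every integer vector satisfying these inequalities strictly has a positive multiple which is the vector of a lex-segment ideal.
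\end{theorem}

\begin{proof}
The inequalities hold by Proposition \ref{ineq}, applied after localizing at $\m$. With $N_1=0$ we have $N_j-N_{j-1}=(j-1)\sum_{i\ge j}h_i$, so $N_2,\dots,N_s$ are coordinates on the space of these vectors. For each $j$ we construct ideals whose vectors, after scaling, tend to the $j$-th coordinate vector.

We use a variant of the classical digit construction of thin additive bases. For $q\ge2$ put $D=q^j$ and
$$
Y=\{cq^i,\ D-cq^i\ :\ 0\le c\le q,\ 0\le i<j\}.
$$
Then $0,D\in Y$, and $|Y|=O(q)$ as $q\to\infty$. We claim that $jY=\{0,\dots,jD\}$. Let $0\le l<j$ and $0\le r\le D$. Write $r=q^lu-v$ with $0\le u\le q^{j-l}$ and $0\le v<q^l$. Expanding $u$ and $v$ in base $q$, with the digit $q$ allowed, we get
$$
lD+r=\sum_{i<l}(D-c_iq^i)+\sum_{l\le i<j}c_iq^i\in jY ,
$$
which proves the claim. It follows that $|nY|=nD+1$ for $n\ge j$, while $|nY|=O(q^{j-1})$ for $n<j$.

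If $j<s$, take $X=Y$. If $j=s$, take $X=Y\cup\{sD\}$. In the second case $nX$ is the union of the sets $lY+(n-l)sD$ for $0\le l\le n$. Let $n\ge s-1$. The sets with $l<s$ are pairwise disjoint, and their smallest element is $(n-s+1)sD$. If $n\ge s$, the sets with $l\ge s$ fill exactly the interval from $0$ to that number. Therefore
$$
|nX|=(n-s+1)sD+\sum_{l<s}|lY|\qquad\text{for } n\ge s-1 ,
$$
and $|nX|=O(q^{s-1})$ for $n\le s-1$.

In both cases Lemma \ref{sumset}(1) shows that $L=L(X,\kappa)$ has $h_i(L)=0$ for $i>s$ and that, independently of $\kappa$,
$$
N_j(L)=j(j-1)q^j+O(q^{j-1}),\qquad N_i(L)=O(q^{j-1})\quad\text{for } 2\le i\le s,\ i\ne j .
$$
This proves the first assertion. If an integer vector has all its coordinates $N_j$ positive, then for large $q$ it is a positive rational combination of the $s-1$ vectors just constructed. Clear denominators and apply Lemma \ref{sumset}(2).
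\end{proof}

\begin{corollary}
For every $m\ge2$ and every choice of signs, positive, zero or negative, there is a lex-segment ideal $L$ such that $h_2(L),\dots,h_m(L)$ have the chosen signs.
\end{corollary}

\begin{proof}
Choose integers $h_2,\dots,h_m$ with these signs, and then $h_{m+1}$ so large that the inequalities of Theorem \ref{cone} for $s=m+1$ are strict.
\end{proof}

\end{document}
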